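\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Maf}{\textnormal{\textsc{Maf}}}
\newcommand{\Sep}{\textnormal{\textsc{Separate}}}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{A Short Proof of the $\Oh(2.42^k n)$ Bound for Maximum Agreement
  Forests of Multifurcating Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Whidden, Beiko, and Zeh showed that $\Oh((1+\sqrt2)^k n)$ time suffices to
  decide whether two rooted multifurcating trees on $n$ taxa have soft subtree
  prune-and-regraft (SPR) distance at most~$k$, that is, whether they have an
  agreement forest with at most $k+1$ components.
  We give a short, self-contained proof of this theorem.
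  Our algorithm has one branching rule with three cases and one subroutine that
  separates a set of sibling leaves from all other leaves.
  A single weight function bounds the size of its search tree.
\end{abstract}

\section{Introduction}

Genes that have moved between lineages can have evolutionary trees that differ
from the tree of the species carrying them.
The subtree prune-and-regraft (SPR) distance measures how many such moves are
needed to explain the difference.
For rooted binary trees, it is one less than the number of components of a
maximum agreement forest (MAF), and computing it is NP-hard~\cite{BS}.
Whidden, Beiko, and Zeh~\cite{WBZbinary} decided in $\Oh(2.42^k n)$ time whether
the distance between two binary trees on $n$ taxa is at most~$k$.
The base has since been lowered~\cite{MCKM}, most recently to any constant above
the golden ratio, with a larger polynomial factor~\cite{Shi26}.
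These improvements are for binary trees.

Trees inferred from data often have nodes with more than two children, because
the data do not determine the order of branching.
The \emph{soft} SPR distance allows each tree to be resolved in the most
favourable way.
Van Iersel et al.~\cite{IKLS} computed it in $4^k n^{\Oh(1)}$ time, and
Shi et al.~\cite{Shi18} obtained the base $2.74$ for the corresponding problem
on any number of trees.
For two trees, Whidden, Beiko, and Zeh~\cite{WBZ} proved the bound
$\Oh((1+\sqrt2)^k n)$, and we know of no simpler proof of it than theirs.
Their algorithm has eleven branching cases, supported by a structure theorem and
seven further lemmas.
Its analysis must also determine which recursive calls can finish the current
group of sibling leaves.

In this paper, we prove the same theorem with a much smaller algorithm.
As in~\cite{IKLS,WBZ}, we take a sibling group $A$ of the first tree and cut the
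second tree.
We look only two levels above a deepest member $a$ of~$A$, which leaves three
cases.
Either we find one or two cuts to make, or we learn that all of $A$ but one leaf
must be separated from the other leaves.
The second outcome is a two-colour separation problem, and we handle it with one
subroutine.
The cost of this subroutine is controlled by the number of nodes at which the
subtrees connecting the leaves to be separated touch the rest of the forest.

Several ingredients come from earlier work.
The description of agreement forests as partitions is that of~\cite{IKLS}.
The deletion rules, the exchange behind Lemma~\ref{lem:exchange}, and the idea
of exploiting that only one member of $A$ can stay attached to its neighbours
are found in~\cite{WBZbinary,WBZ}.
Two-way branching at a node where two colours meet is used by
Shi et al.~\cite{Shi18} and Mestel et al.~\cite{MCKM}.
Our shortcut for two touching nodes resembles an exchange known for unrooted
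trees~\cite{CFS,MCKM}.
What we add is the three-case rule and the accounting by touching nodes, which
together replace the case analysis of~\cite{WBZ}.
We prove everything we use, except the relation between SPR distance and MAFs of
binary trees~\cite{BS}.

Section~\ref{sec:prelim} fixes the notation and the basic operations on
agreement forests.
Section~\ref{sec:structure} proves the branching rules, Section~\ref{sec:fpt}
states and analyzes the algorithm, and Section~\ref{sec:concl} concludes.
Appendix~\ref{sec:linear} gives the linear-time implementation of a single
invocation.

\section{Preliminaries}
\label{sec:prelim}

A \emph{forest} $F$ on a set $X$ of $n$ taxa is a set of rooted trees whose
leaves are the elements of $X$ and whose internal nodes have at least two
children each.
The \emph{cluster} $L(v)$ of a node $v$ is the set of leaves descending
from~$v$.
The clusters determine the forest and form a \emph{laminar} family: any two are
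nested or disjoint.
We identify a component with its leaf set and write $|F|$ for the number of
components.
The \emph{restriction} $F|Y$ is the forest whose clusters are the nonempty sets
$L(v)\cap Y$, and $F-a$ stands for $F|(X\setminus\{a\})$.
A \emph{binary resolution} of a tree $T$ is a binary tree on $X$ that has all
the clusters of~$T$.

A set $Y$ \emph{uses} an edge if the edge lies on a path between two leaves
in~$Y$.
It \emph{crosses} a set $C$ if it has elements both inside and outside~$C$.
Thus, a subset of a component uses the parent edge of $v$ exactly when it
crosses $L(v)$.
A partition of $X$ \emph{respects} $C$ if none of its blocks crosses~$C$.

An \emph{agreement forest} of two trees $T_1$ and $T_2$ is a forest that arises
from a binary resolution of each of them by deleting edges and restricting the
resulting pieces to their taxa.
In other words, its components form a partition of $X$ for which there are
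binary resolutions $T_1'$ and $T_2'$ such that $T_1'|Y=T_2'|Y$ for every block
$Y$, and no edge of $T_1'$ or $T_2'$ is used by two blocks.
An MAF is an agreement forest with the fewest components.

As usual, $X$ includes a label $\rho$ that marks the root.
In~\cite{WBZ}, $\rho$ is a root with a single child.
We make $\rho$ a sibling of this child under a new root, which does not change
the partitions just described, and treat it like any other leaf.
Bordewich and Semple~\cite{BS} proved that the SPR distance of two binary trees
with such a label is the number of components of an MAF minus one.
The \emph{soft SPR distance} of $T_1$ and $T_2$ is the minimum SPR distance
between their binary resolutions, so the same formula holds for it.

Our algorithm works with a tree $T$ and a forest $F$ on the same leaves.
We call a partition $\cP$ of these leaves an \emph{AF of $(T,F)$} if
\begin{enumerate}[label=(A\arabic*),nosep]
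\item $\cP$ respects every component of $F$;
\item every cluster of $T$ or $F$ is crossed by at most one block; and
\item for every block $Y$, the sets $C\cap Y$, where $C$ ranges over the
  clusters of both $T$ and $F$, form a laminar family.
\end{enumerate}
An \emph{MAF of $(T,F)$} is an AF $\cP$ with the fewest blocks, and we put
$d(T,F)=|\cP|-|F|\ge0$.
By the next lemma, $d(T_1,T_2)$ is the soft SPR distance, which is written
$e(T_1,T_2,T_2)$ in~\cite{WBZ}.

\begin{lemma}
  \label{lem:partition}
  A partition of $X$ is the set of components of an agreement forest of two
  trees $T_1$ and $T_2$ if and only if it is an AF of $(T_1,T_2)$.
\end{lemma}

\begin{proof}
  Condition (A1) is trivial for trees.
  An agreement forest satisfies (A2) and (A3) because every cluster of $T_i$ is
  a cluster of~$T_i'$.

  Conversely, (A3) gives for each block $Y$ a binary tree $T_Y$ that resolves
  both $T_1|Y$ and $T_2|Y$.
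  Resolve each internal node $v$ of $T_i$ as follows.
  By (A2), each child edge of $v$ is used by at most one block.
  For each block $Y$, group the children whose edges $Y$ uses, and join them as
  $T_Y$ prescribes.
  Then join the groups and the remaining children arbitrarily.
  A new edge inside a group is used only by the block of that group.
  Any other new edge is used only by the block, if any, that uses the parent
  edge of~$v$.
  So no edge of the resulting resolution $T_i'$ is used twice, and $T_i'|Y=T_Y$
  for all~$Y$.
\end{proof}

A set $S$ is \emph{cuttable} if it is the union of the clusters of some, but not
all, children of a node of~$F$.
\emph{Cutting} $S$ replaces the component $K\supset S$ with $F|S$ and
$F|(K\setminus S)$.
We denote the result by $F\div S$.

\begin{lemma}
  \label{lem:basic}
  Let $T$ be a tree and $F$ a forest on the same leaves.
  \begin{enumerate}[label=(\roman*),nosep]
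  \item If $S$ is cuttable, the AFs of $(T,F\div S)$ are the AFs of $(T,F)$ that
    respect~$S$.
    Hence $d(T,F)\le d(T,F\div S)+1$.
    If an MAF of $(T,F)$ respects $S$, then it is an MAF of $(T,F\div S)$ and
    equality holds.
  \item If a block $N$ of an AF crosses a cluster $D$ of $F$, then splitting $N$
    into $N\cap D$ and $N\setminus D$ gives an AF.
  \item If two leaves $a$ and $b$ are siblings in both $T$ and $F$, then adding
    $a$ to the block of $b$ turns every AF of $(T-a,F-a)$ into an AF of $(T,F)$.
    In this situation, and also if $\{a\}$ is a component of~$F$, we have
    $d(T-a,F-a)=d(T,F)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) Cutting $S$ makes $S$ a component and replaces each cluster
  $C\supsetneq S$ of $F$ with $C\setminus S$.
  A block disjoint from $S$ meets $C$ and $C\setminus S$ in the same set.
  A block inside $S$ is contained in $C$ and disjoint from $C\setminus S$.
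  So (A1)--(A3) are unaffected for partitions that respect~$S$.

  (ii) Only (A2) could fail, and only if both parts cross some cluster~$C$.
  But then $C\cap N$ and $D\cap N$ are neither nested nor disjoint, contrary
  to~(A3).

  (iii) Every cluster other than $\{a\}$ and $\{b\}$ contains both $a$ and $b$
  or neither, so adding $a$ to the block of $b$ preserves (A1)--(A3).
  Conversely, deleting $a$ from an AF of $(T,F)$ gives an AF of $(T-a,F-a)$.
  If $\{a\}$ is a component of $F$, the AFs of $(T,F)$ are those of $(T-a,F-a)$
  with the block $\{a\}$ added, and $|F|=|F-a|+1$.
\end{proof}

\section{The Structure of Agreement Forests Near a Sibling Group}
\label{sec:structure}

A \emph{sibling group} is the set $A$ of children of an internal node of $T$
whose children are all leaves.
We fix such a group and call its elements \emph{members}.
Note that $A$ is a cluster of $T$, and that every cluster of $T$ with more than
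one leaf contains $A$ or is disjoint from it.
We call $A$ \emph{reduced} if no member is a component of $F$ and no two members
are siblings in~$F$.
If $A$ is not reduced, Lemma~\ref{lem:basic}(iii) lets us delete a leaf.
For a member $a$ with parent $u$ in $F$, let $B_a=L(u)\setminus\{a\}$.
This set is cuttable.

We first list what can happen to a single member.

\begin{lemma}
  \label{lem:fates}
  Let $D$ be a cluster of $F$ with $D\cap A=\{a\}$.
  In every AF $\cP$, one of the following holds:
  \begin{itemize}[nosep]
  \item $a$ is \emph{isolated}: $\{a\}$ is a block;
  \item $a$ \emph{rises}: $\cP$ respects $C'\setminus C$ for all clusters $C,C'$
    of $F$ with $a\in C\subset C'\subseteq D$;
  \item $a$ is \emph{anchored}: $\cP$ respects $A\setminus\{a\}$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $Y$ be the block of $a$, and assume $Y\ne\{a\}$.
  If $Y\cap D=\{a\}$, then $Y$ crosses $C$ and $C'$ and is disjoint from
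  $C'\setminus C$.
  By (A2), no other block crosses $C$ or $C'$, so $a$ rises.
  Otherwise $Y\cap D$ contains $a$ and a leaf outside~$A$.
  By (A3), $Y\cap A\subseteq Y\cap D$, so $Y\cap A=\{a\}$.
  By (A2), $Y$ is the only block that crosses~$A$.
  Hence $a$ is anchored.
\end{proof}

\begin{lemma}
  \label{lem:exchange}
  Let $a$ and $b$ be members such that, in $F$, $b$ is a sibling of the parent
  $u$ of~$a$.
  If $a$ is isolated in some MAF, then some MAF respects~$B_a$.
\end{lemma}

\begin{proof}
  If a block of the given MAF crosses $L(u)$, split it using
  Lemma~\ref{lem:basic}(ii).
  By (A2), this adds at most one block.
  The result respects $L(u)$ and $\{a\}$, so it is an AF of $(T,F\div B_a)$.
  Since $a$ and $b$ are siblings in $T$ and in $F\div B_a$,
  Lemma~\ref{lem:basic}(iii) allows us to merge $\{a\}$ into the block of~$b$.
  This removes one block, and Lemma~\ref{lem:basic}(i) completes the proof.
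\end{proof}

These two lemmas give our branching rule, which is illustrated in
Figure~\ref{fig:cases}.
The depth of a node of $F$ is its distance from the root of its component.

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[level distance=9mm,
      level 1/.style={sibling distance=18mm},
      level 2/.style={sibling distance=9mm},
      every node/.style={inner sep=2pt}]
    \node at (0,0) {$g$}
      child {node {$u$} child {node {$a$}} child {node {$B_a$}}}
      child {node {no member}};
    \node at (0,-2.5) {Case 1};
    \node at (5,0) {$g$}
      child {node {$u$} child {node {$a$}} child {node {$B_a$}}}
      child {node {$b$}};
    \node at (5,-2.5) {Case 2};
    \node at (10,0) {$g$}
      child {node {$u$} child {node {$a$}} child {node {$B_a$}}}
      child {node {$u'$} child {node {$b$}} child {node {$B_b$}}};
    \node at (10,-2.5) {Case 3};
  \end{tikzpicture}
  \caption{The forest $F$ near a deepest member $a$.
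    In Cases 2 and 3, $g$ may have more children.
    Case 2 also covers the possibility that $u$ is a root.}
  \label{fig:cases}
\end{figure}

\begin{theorem}
  \label{thm:branch}
  Let $A$ be reduced, and let $a$ be a member of maximum depth in~$F$.
  Let $u$ be the parent of $a$ in $F$, and $g$ the parent of $u$ if there is
  one.
  Then one of the following cases applies.
  In each case that applies, some MAF respects all sets in at least one of the
  listed options.
  \begin{description}[nosep]
  \item[Case 1:] $g$ exists and $L(g)\cap A=\{a\}$.\\
    The options are $[\{a\}]$, \ $[B_a,\,L(g)\setminus L(u)]$, and
    $[A\setminus\{a\}]$.
  \item[Case 2:] $u$ is a root, or a member is a sibling of $u$.\\
    The options are $[B_a]$ and $[A\setminus\{a\}]$.
  \item[Case 3:] a member $b$ is a child of a sibling $u'$ of $u$.\\
    The options are $[B_a,B_b]$, \ $[A\setminus\{a\}]$, \ $[A\setminus\{b\}]$,
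    and, if $|A|\ge3$, also $[\{a\},\{b\}]$.
  \end{description}
\end{theorem}

\begin{proof}
  No member is deeper than $a$ or is a sibling of $a$, so $L(u)\cap A=\{a\}$.
  Any other member below $g$ is a child or a grandchild of~$g$.
  Hence one of the cases applies.
  Let $\cP$ be an MAF.

  In Case 1, the options are the three outcomes of Lemma~\ref{lem:fates} for
  $D=L(g)$.

  In Case 2, apply Lemma~\ref{lem:fates} with $D=L(u)$.
  If $a$ rises or is anchored, we are done, so let $a$ be isolated.
  If $u$ is a root, then $\cP$ respects $L(u)$ and $\{a\}$, and thus~$B_a$.
  Otherwise Lemma~\ref{lem:exchange} applies.

  In Case 3, $b$ also has maximum depth, so $a$ and $b$ play symmetric roles.
  Apply Lemma~\ref{lem:fates} to $L(u)$ and to $L(u')$.
  We are done if $a$ or $b$ is anchored, or if both rise.
  We are also done if both are isolated, since $\{b\}=A\setminus\{a\}$ when
  $|A|=2$.
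  So assume that $a$ is isolated and $b$ rises.
  Then $\cP$ is an MAF of $(T,F\div B_b)$, and $b$ is a sibling of $u$ in
  $F\div B_b$.
  By Lemma~\ref{lem:exchange}, some MAF of $(T,F\div B_b)$ respects~$B_a$.
  It is an MAF of $(T,F)$ that respects both $B_a$ and~$B_b$.
\end{proof}

We call $[A\setminus\{a\}]$ and $[A\setminus\{b\}]$ \emph{separation options}.
The sets in any other option can be cut one after the other, in the order
listed.
It remains to make progress when we know only that an MAF respects a set
$R\subseteq A$.

Let $H$ be the subgraph of $F$ formed by the leaves in $R$ and the edges that
$R$ uses.
A \emph{contact} is a node of $H$ that is incident to an edge not in~$H$.
Let $t(F,R)$ be the number of contacts.
A component of $F$ contains a contact exactly when it crosses~$R$.

\begin{lemma}
  \label{lem:contacts}
  Every separation option $[R]$ in Theorem~\ref{thm:branch} has $t(F,R)\ge1$.
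  In Case 3 with $|A|\ge3$, it has $t(F,R)\ge2$.
\end{lemma}

\begin{proof}
  Since $A$ is reduced, a component that meets $R$ has two sibling leaves, and
  these are not both members.
  So every such component contains a contact, which proves the first claim.

  For the second, let $R=A\setminus\{a\}$ by symmetry, and let $c$ be a member
  other than $a$ and~$b$.
  If $b$ and $c$ lie in different components, each of these has a contact.
  Otherwise the path from $b$ to $c$ passes through $u'$ and~$g$.
  Both nodes are contacts because $B_b$ and $L(u)$ are disjoint from~$R$.
\end{proof}

\begin{lemma}
  \label{lem:separate}
  Let $R\subseteq A$ and $t=t(F,R)\ge1$.
  Let $v$ be a node of $F$ whose cluster crosses $R$ while the clusters of its
  children do not, and let $K$ be its component.
  Consider the cuttable sets $U=L(v)\cap R$ and $W=L(v)\setminus R$.
  Put $(S,S')=(U,W)$ if $U=K\cap R$, and $(S,S')=(W,U)$ otherwise.
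  \begin{enumerate}[label=(\roman*),nosep]
  \item We have $t(F\div S,R)=t-1$.
    If $t\ge2$, then $t(F\div S',R)\ge1$.
  \item If some MAF respects $R$, then some MAF respects $R$ and one of $S$
    and~$S'$.
    If $t\le2$, then some MAF respects $R$ and~$S$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  First suppose $U=K\cap R$.
  The only contact in $K$ is the topmost node of $H$ in~$K$.
  Cutting $U$ removes this contact, and neither cut affects the other
  components.
  This proves~(i).
  Every AF that respects $R$ also respects $K\cap R=S$, which proves~(ii).

  Now suppose that $K\cap R$ has a leaf outside $L(v)$.
  Then $v$ is a contact, and the edges at $v$ that are not in $H$ are those
  leading to~$W$.
  Cutting $W$ removes this contact and no other.
  Cutting $U$ leaves $W$ in a component that meets~$R$.
  This proves~(i).

  For (ii), let $\cP$ be an MAF that respects~$R$.
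  A block crossing $U$ lies inside $R$, and a block crossing $W$ is disjoint
  from~$R$.
  Either block would cross $L(v)$, so by (A2) they cannot both exist.
  Thus $\cP$ respects $U$ or~$W$.

  Finally, let $t\le2$ and suppose that a block $N$ crosses $W$, so that $\cP$
  respects~$U$.
  Split $N$ into $N\cap L(v)$ and $N\setminus L(v)$.
  By Lemma~\ref{lem:basic}(ii), we get an AF with one more block, and it
  respects $R$, $U$, and~$W$.
  Consider a path between two leaves of $K\setminus R$ that contains an edge
  of~$H$.
  It enters and leaves $H$ at two different contacts.
  One of them is $v$, because $t\le2$, so the path has exactly one end in~$W$.
  Hence no block inside $K\setminus R$ uses an edge of~$H$.

  We can therefore merge all blocks inside $K\cap R$ and still have an AF.
  Indeed, the merged block uses only edges of $H$ in $F$, and, as a subset of
  $A$, it crosses no cluster of $T$ other than its own singletons.
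  At least two blocks are merged because $U$ is respected and $U\ne K\cap R$.
  The result is an MAF that respects $R$ and $W=S$.
\end{proof}

\section{The MAF Algorithm}
\label{sec:fpt}

The algorithm consists of two procedures that call each other.
Both return ``no'' at once if their budget $k$ is negative.
An invocation that makes recursive calls returns ``yes'' exactly when one of
these calls does.

\medskip\noindent
$\Maf(T,F,k)$ decides whether $d(T,F)\le k$.
\begin{enumerate}[label=M\arabic*.,nosep]
\item (Reduce) Delete leaves using Lemma~\ref{lem:basic}(iii) until $T$ has at
  most one leaf or has a reduced sibling group~$A$.
  In the former case, return ``yes''.
\item (Branch) Take the first case of Theorem~\ref{thm:branch} that applies, and
  make one call for each option.
  For a separation option $[R]$, call $\Sep(T,F,k,R)$.
  For any other option, cut its $j\in\{1,2\}$ sets to obtain a forest $F'$, and
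  call $\Maf(T,F',k-j)$.
\end{enumerate}

\medskip\noindent
$\Sep(T,F,k,R)$ handles the branch in which an MAF respects~$R$.
Let $t=t(F,R)$.
\begin{enumerate}[label=S\arabic*.,nosep]
\item (Finish) If $t=0$, return $\Maf(T,F,k)$.
\item (Cut) Find $S$ and $S'$ as in Lemma~\ref{lem:separate}, and call
  $\Sep(T,F\div S,k-1,R)$.
  If $t\ge3$, also call $\Sep(T,F\div S',k-1,R)$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem~2]{WBZ}}]
  \label{thm:main}
  Whether two rooted trees $T_1$ and $T_2$ on $n$ taxa, not necessarily binary,
  have soft SPR distance at most $k$ can be decided in
  $\Oh((1+\sqrt2)^k n)\subseteq\Oh(2.42^k n)$ time.
\end{theorem}

\begin{proof}
  We run $\Maf(T_1,T_2,k)$, where we may assume $k\ge0$.
  Lemma~\ref{lem:correct} below shows that the answer is correct, and
  Appendix~\ref{sec:linear} shows that each invocation takes $\Oh(n)$ time.
  Here we count the invocations.
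  There are finitely many, since the budget drops at least once in any three
  nested calls.

  Let $\lambda=1+\sqrt2$ and $x=1/\lambda$, so that $2x+x^2=1$.
  Give an invocation with budget $h$ the weight $\lambda^h$ if it is an
  invocation of $\Maf$, and $f(t)\lambda^h$ if it is an invocation of $\Sep$
  with $t$ contacts, where
  \[
    f(0)=1,\qquad f(1)=x,\qquad f(t)=0.3\quad\text{for }t\ge2.
  \]
  The function $f$ is nonincreasing.
  Lemmas~\ref{lem:contacts} and~\ref{lem:separate}(i) give the following upper
  bounds on the total weight of the children of an invocation, in units
  of~$\lambda^h$.
  \begin{center}
    \begin{tabular}{lll}
      \toprule
      Invocation & Weight of children & Own weight\\
      \midrule
      $\Maf$, Case 1 & $x+x^2+x=1$ & $1$\\
      $\Maf$, Case 2 & $x+x<1$ & $1$\\
      $\Maf$, Case 3, $|A|=2$ & $x^2+x+x=1$ & $1$\\
      $\Maf$, Case 3, $|A|\ge3$ & $x^2+0.3+0.3+x^2<0.95$ & $1$\\
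      $\Sep$, $t=0$ & $1$ & $1$\\
      $\Sep$, $t=1$ & $x$ & $x$\\
      $\Sep$, $t=2$ & $x^2<0.18$ & $0.3$\\
      $\Sep$, $t\ge3$ & $0.3x+x^2<0.296$ & $0.3$\\
      \bottomrule
    \end{tabular}
  \end{center}
  The children never outweigh their parent, so the leaves of the recursion tree
  have total weight at most~$\lambda^k$.
  Every budget is at least $-2$, so every leaf has weight at least $0.3x^2$.
  Hence there are $\Oh(\lambda^k)$ leaves.
  The only invocations with exactly one child are those of $\Sep$ with $t\le2$.
  By Lemma~\ref{lem:separate}(i), at most three of them occur in a row.
  Thus there are $\Oh(\lambda^k)$ invocations in all.
\end{proof}

\begin{lemma}
  \label{lem:correct}
  $\Maf(T,F,k)$ returns ``yes'' if and only if $d(T,F)\le k$.
\end{lemma}

\begin{proof}
  Deleting leaves in Step M1 preserves $d$, and $d=0$ when at most one leaf
  remains.
  Each cut lowers the budget by one and, by Lemma~\ref{lem:basic}(i), lowers $d$
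  by at most one.
  So either procedure returns ``yes'' only if $d(T,F)\le k$.

  For the converse, call an invocation \emph{good} if $d(T,F)\le k$ and, in the
  case of $\Sep$, some MAF respects~$R$.
  A good invocation has $k\ge0$.
  Unless it returns ``yes'' in Step M1, it has a good child.
  This is immediate in Step S1, and follows from Lemma~\ref{lem:basic}(i)
  together with Theorem~\ref{thm:branch} in Step M2 and with
  Lemma~\ref{lem:separate}(ii) in Step S2.
  Since the recursion tree is finite, every good invocation returns ``yes''.
\end{proof}

\section{Conclusions}
\label{sec:concl}

We have proved the fixed-parameter theorem of~\cite{WBZ} with the same base and
the same linear dependence on~$n$.
We have not revisited the $3$-approximation algorithm of that paper.
The base $1+\sqrt2$ comes from Case 1 and from Case 3 with $|A|=2$, both of
which already occur for binary trees.
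It would be interesting to know whether the methods that lower the base for
binary trees~\cite{MCKM,Shi26} can be combined with $\Sep$ to do so for
multifurcating trees.

\begin{thebibliography}{9}

\bibitem{BS}
M.~Bordewich and C.~Semple.
On the computational complexity of the rooted subtree prune and regraft
distance.
\emph{Annals of Combinatorics} 8:409--423, 2005.

\bibitem{CFS}
J.~Chen, J.-H. Fan, and S.-H. Sze.
Parameterized and approximation algorithms for maximum agreement forest in
multifurcating trees.
\emph{Theoretical Computer Science} 562:496--512, 2015.

\bibitem{IKLS}
L.~van Iersel, S.~Kelk, N.~Leki\'c, and L.~Stougie.
Approximation algorithms for nonbinary agreement forests.
\emph{SIAM Journal on Discrete Mathematics} 28(1):49--66, 2014.

\bibitem{MCKM}
D.~Mestel, S.~Chaplick, S.~Kelk, and R.~Meuwese.
Split-or-decompose: Improved FPT branching algorithms for maximum agreement
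forests.
arXiv:2409.18634, 2024.

\bibitem{Shi18}
F.~Shi, J.~Chen, Q.~Feng, and J.~Wang.
Parameterized algorithms for the maximum agreement forest problem on multiple
rooted multifurcating trees.
arXiv:1608.02709, 2016.

\bibitem{Shi26}
F.~Shi, Y.~Peng, X.~Zeng, J.~Liu, Q.~Feng, and J.~Wang.
Balanced divide and conquer for rooted maximum agreement forests.
arXiv:2611.27160, 2026.

\bibitem{WBZbinary}
C.~Whidden, R.~G. Beiko, and N.~Zeh.
Fixed-parameter algorithms for maximum agreement forests.
\emph{SIAM Journal on Computing} 42:1431--1466, 2013.

\bibitem{WBZ}
C.~Whidden, R.~G. Beiko, and N.~Zeh.
Fixed-parameter and approximation algorithms for maximum agreement forests of
multifurcating trees.
arXiv:1305.0512, 2013.

\end{thebibliography}

\appendix

\section{Linear Time Per Invocation}
\label{sec:linear}

We store $T$ and $F$ with parent pointers, doubly linked lists of children, and
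pointers between the two copies of each leaf.
Copying and cutting take $\Oh(n)$ time, and an invocation makes at most four
calls.
One traversal of $F$ finds the depth of each node and the number of leaves of
$A$, or of $R$, below it.
This identifies the case in Step M2 and the sets $S$ and $S'$ in Step S2.
It also gives $t(F,R)$, because the parent edge of a node is in $H$ exactly when
the node's count is positive and smaller than the count at the root of its
component.

For Step M1, visit the internal nodes $p$ of $T$ in postorder.
When we reach $p$, the subtree of each child has been reduced to a single leaf
or removed.
Process each leaf $c$ below $p$ as follows.
\begin{itemize}[nosep]
\item If $c$ is a root of $F$, delete it.
\item If the parent of $c$ in $F$ is unmarked, mark it with~$c$.
\item If this parent is marked with $c'$, then $c$ and $c'$ are siblings in both
  $T$ and~$F$.
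  Delete $c'$, erase the mark, suppress the parent if $c$ is now its only child,
  and process $c$ again.
\end{itemize}
Afterwards the surviving leaves below $p$ have distinct parents in~$F$.
If at least two survive, they form a reduced sibling group, so we suppress any
nodes of $T$ with one child and stop.
Otherwise we erase the remaining mark, if any, replace $p$ with the survivor or
remove $p$ if there is none, and continue.
Each of the three operations takes constant time and either deletes a leaf or
finishes processing one.
Each node $p$ passes at most one leaf to its parent.
Hence Step M1 takes $\Oh(n)$ time.

\end{document}
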